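\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{float,algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\one}{\mathbf{1}}

\title{\sf\textbf{Single-Leg Revenue Management with Advice:\\
A Short Proof of Pareto Optimality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In single-leg revenue management, a firm sells $n$ seats to customers who arrive one at a time, and it may hold an unreliable prediction of their fares. Balseiro, Kroer and Kumar proved that, for every prediction, a linear program gives the exact tradeoff between consistency (performance when the prediction is right) and competitiveness (performance in the worst case), and that an algorithm with one change of protection levels attains it. We give a short proof of their theorem, for the same linear program and the same algorithm. We show that on any instance the algorithm has at least the revenue, and at most the regret, of the linear program's plan for one hard instance. A single extremal choice finds that hard instance, and the comparison amounts to counting the customers above each fare. This replaces the case analysis of the original proof.
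\end{abstract}

\section{Introduction}

Deciding when to stop selling cheap seats is among the oldest questions in revenue management \citep{talluri}. An airline that sells too many of them may have to turn away a traveler who would pay more. An airline that sells too few may fly with empty seats. The usual control is a protection level policy, which caps the number of seats sold at or below each fare.

\citet{ball} found the best worst-case guarantee for an airline that knows nothing about demand. \citet{bkk} gave the airline a prediction, called advice, and asked how well it can do when the advice is right, subject to a guarantee that must hold even when the advice is wrong. Their main theorem answers this for every advice. They write a linear program (LP) that plans for a small family of hard instances, and they turn its solution into an algorithm that switches protection levels at most once.

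That the LP is an upper bound is nearly immediate. The difficulty is to show that an algorithm built for the hard instances is competitive on all instances, whatever the order of arrivals and the moment of the switch. This paper gives a simpler argument for that step.

\subsection{Main Contributions}

We prove the main theorem of \citet{bkk} in full, including the claim about their algorithm (Theorem~\ref{thm:main}). Call the gap between the optimum in hindsight and the revenue earned the \emph{regret}. The proof rests on one statement:
\begin{quote}
For every instance there is a hard instance on which the LP's plan earns no more revenue than the algorithm does, and suffers no less regret.
\end{quote}
More revenue and less regret make a better ratio, so the algorithm inherits the guarantee of the plan.

\begin{example}
Take six seats, fares $1,2,4$, advice predicting two customers at each fare, and required competitiveness $1/2$. Suppose that six customers with fare $2$ arrive instead. The algorithm earns $9$ with regret $3$. Our proof pairs this run with a hard instance on which the plan earns $6$ with regret $6$. The plan's ratio is $1/2$, so the algorithm's ratio is at least $1/2$.
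\end{example}

\textbf{One Comparison for All Runs.} The original proof of competitiveness treats runs without a switch in one lemma. A second lemma divides the remaining runs into three cases, two of which divide again.\footnote{These are Lemmas 6 and 7 of the arXiv version of \citet{bkk}, to which all our comparisons and numbers refer.} Each case estimates the revenue and the optimum through its own fare-weighted sums, and one also needs a lemma on reordering arrivals. We make two changes. First, we split the optimum, as well as the revenue, into fare levels. Comparing a run with a plan then takes two inequalities between numbers of customers, in which neither the fares nor the competitive ratio appear. Second, we pick the hard instance by one rule, which looks at the highest protection level to bind during or after the switch. The four kinds of run are then covered by the same few lines (Lemma~\ref{lem:cover}), and arrivals are never reordered.

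\textbf{Robustness.} Because the comparison does not involve the competitive ratio, it also handles other worst-case requirements, such as a bound on regret. It gives a direct analysis of a delayed switch as well (Section~\ref{sec:robust}).

\subsection{Additional Related Work}

\textbf{Single-Leg Revenue Management.} Protection levels originate in the stochastic models of \citet{littlewood} and \citet{brumelle}. \citet{lan} extended the worst-case approach of \citet{ball} to demand that lies within known bounds, for both the competitive ratio and absolute regret.

\textbf{Algorithms with Advice.} The two objectives used here come from \citet{lykouris} and \citet{purohit}. \citet{sun} obtained Pareto-optimal algorithms for online conversion, and \citet{li} studied optimality for each individual prediction in ski rental and one-max search. \citet{golrezaei} studied single-leg allocation with a convex set as advice, mainly for two fare classes. We know of no proof of Theorem~\ref{thm:main} other than the original one.

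\textbf{What We Borrow.} The model, the hard instances, the LP, the upper bound and the algorithm are all due to \citet{bkk}. So are three short arguments that we reprove: what a binding level implies about past sales, why the switching loop stops, and why correct advice never causes a switch. They also use the highest binding level of the final protection levels, and the last iteration of the loop, in separate cases of their analysis. Splitting revenue into fare levels is ordinary summation by parts, which is their Lemma~3. Our contribution is the level-by-level comparison of revenue and regret, together with the single choice of hard instance.

\section{Model}

A firm has $n$ seats. The fares are $0=f_0<f_1<\dots<f_m$, and a customer of class $j\in[m]=\{1,\dots,m\}$ pays $f_j$. An \emph{instance} $I$ is a finite sequence of customers, and $\Opt(I)$ is the sum of its $n$ largest fares, or of all its fares if it has fewer than $n$ customers.

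For $v\in\mathbb R^m$ we write
\[
v[j,k]=\sum_{g=j}^k v_g,\qquad \bar v_j=v[j,m],\qquad f\cdot v=\sum_{g=1}^m f_gv_g ,
\]
with empty sums equal to zero. Inequalities between vectors are coordinatewise. Put $\Delta_j=f_j-f_{j-1}>0$. If $I$ has $K_j$ customers of class $j$, then
\begin{equation}\label{eq:levels}
f\cdot v=\sum_{j=1}^m\Delta_j\,\bar v_j
\qquad\text{and}\qquad
\Opt(I)=\sum_{j=1}^m\Delta_j\min\{n,\bar K_j\}.
\end{equation}
The first identity holds because $f_g=\Delta_1+\dots+\Delta_g$. The second follows from it, since the optimum takes exactly $\min\{n,\bar K_j\}$ customers of class $j$ or higher. We call the $j$-th term of these sums \emph{level $j$}.

\subsection{Advice, Online Algorithms, and Performance Metrics}

\begin{definition}
An \emph{advice} is a vector $A$ of $m$ nonnegative integers with sum $n$. Let $\ell$ be the lowest class with $A_\ell\ge1$, and put $\Opt(A)=f\cdot A$. The set $S(A)$ of \emph{conforming} instances consists of those with $K_\ell\ge A_\ell$ and $K_j=A_j$ for all $j>\ell$.
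\end{definition}

\begin{definition}
An \emph{online algorithm}, possibly randomized, is given $A$ and then sees the customers one by one. It irrevocably accepts a fraction in $[0,1]$ of each and rejects the remainder, and it never accepts more than $n$ in total. It is \emph{$\beta$-consistent on $A$} if its expected revenue is at least $\beta\,\Opt(A)$ on every $I\in S(A)$. It is \emph{$\gamma$-competitive} if its expected revenue is at least $\gamma\,\Opt(I)$ for every advice and every instance $I$.
\end{definition}

Put $c(F)=\big(\sum_{j=1}^m\Delta_j/f_j\big)^{-1}\le1$. \citet{ball} proved that a $\gamma$-competitive algorithm exists exactly when $\gamma\le c(F)$. We need only the existence, which is checked in Remark~\ref{rem:bq}.

\subsection{Protection Level Policies}

At any moment of a run, let $a_j$ and $r_j$ be the amounts of class $j$ accepted and rejected so far, and let $q_j=a[1,j]$, so that $q_0=0$. \emph{Protection levels} are numbers $0=L_0\le L_1\le\dots\le L_m\le n$. When $q\le L$, to \emph{serve} a customer of class $p$ with $L$ is to accept the fraction
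\begin{equation}\label{eq:serve}
\min\Big\{1,\ \min_{j\ge p}\,(L_j-q_j)\Big\}.
\end{equation}
This is the largest fraction that keeps $q\le L$.

\section{The Consistency-Competitiveness Pareto Frontier}\label{sec:pareto}

Fix an advice $A$ and $\gamma\in[0,c(F)]$. The frontier is described by the following quantity.

\begin{definition}
$\beta(A,\gamma)$ is the supremum of all $\beta$ for which some $\gamma$-competitive online algorithm is $\beta$-consistent on $A$.
\end{definition}

We recall the hard instances, derive the upper bound from them, and then turn to the algorithm.

\subsection{Hard Instances}

Let $N_j=n$ for $j\le\ell$ and $N_j=A_j$ for $j>\ell$. The hard instance $J(k,i)$ has two parts, each arriving in increasing order of fare. The first part has $N_g$ customers of each class $g\le k$. The second has $n$ customers of each class $g\le i$. Thus $J(k,i)$ has
\[
M(k,i)_g=N_g\,\one(g\le k)+n\,\one(g\le i)
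\]
customers of class $g$. We use the pairs with $k\in[m]$ and $0\le i\le m$, and also the pair $(0,0)$, whose instance is empty. Note that $J(m,0)\in S(A)$.

\subsection{LP-based Upper Bound}

The variable $x_g$ is the amount of class $g$ accepted in the first part. The variable $y(k)_g$ is the amount accepted in the second part, when the first part ends with class $k$. The resulting \emph{plan} for $J(k,i)$ is
\[
b(k,i)_g=x_g\,\one(g\le k)+y(k)_g\,\one(g\le i),
\]
with $b(0,0)=0$. Let $\beta^*$ be the maximum of $\beta$ subject to
\begin{subequations}\label{LP}
\begin{align}
x[1,k]+y(k)[1,m]&\le n && k\in[m],\label{lp:cap}\\
f\cdot b(k,i)&\ge\gamma\,\Opt(J(k,i)) && k\in[m],\ 0\le i\le m,\label{lp:comp}\\
f\cdot x&\ge\beta\,\Opt(A),\label{lp:cons}\\
0\le x\le N,\quad y(k)&\ge0 && k\in[m].\label{lp:box}
\end{align}
\end{subequations}
This is LP-1 of \citet{bkk} with denominators cleared. Their constraints for prefixes are the case $i=0$ of \eqref{lp:comp}. Observe that \eqref{lp:comp} holds trivially for $(0,0)$.

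Take any $\gamma$-competitive algorithm that is $\beta$-consistent on $A$. Let $x$ list the expected amounts it accepts on $J(m,0)$, and let $y(k)$ list those it accepts in the second part of $J(k,m)$. Now $J(k,0)$ is a prefix of $J(m,0)$, and $J(k,i)$ is a prefix of $J(k,m)$. Since the algorithm is online, the expected amounts it accepts on $J(k,i)$ are $b(k,i)$. Capacity gives \eqref{lp:cap}, competitiveness gives \eqref{lp:comp}, consistency on $J(m,0)$ gives \eqref{lp:cons}, and \eqref{lp:box} is clear. So the LP is feasible. Its value is finite because $x\le N$, and we have proved the following.

\begin{theorem}[\citealp{bkk}]\label{thm:upper}
$\beta(A,\gamma)\le\beta^*$.
\end{theorem}

\subsection{LP-based Optimal Algorithm}

Algorithm~\ref{alg} is Algorithm~1 of \citet{bkk}, written phase by phase.\footnote{We correct two misprints in their pseudocode. The equation defining their index $h$ (our $\tilde h$) should have that index on both sides, as it does in the proof of their Lemma~4. The update in their Step~3 should add the accepted fraction $w^*$.} It follows the plan for correct advice until it would reject more customers than that plan does. It then looks for a fallback plan whose levels have not been exceeded.

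\begin{algorithm}[H]
\caption{LP-based Optimal Algorithm}\label{alg}
\textbf{Setup.} Take any optimal solution $(\beta^*,x,y)$ of \eqref{LP}. For $0\le j\le m$ and $k\in[m]$, put
\[
Q_j=x[1,j],\qquad R(k)_j=x[1,\min\{j,k\}]+y(k)[1,j].
\]
\textbf{Phase 1.} When a customer of class $p$ arrives, compute the values $\tilde a,\tilde r,\tilde q$ that would result from serving her with $Q$. Let $\tilde h$ be the largest $j\ge p$ with $\tilde q_j=Q_j$, or $0$ if there is none. If
\begin{equation}\label{eq:trigger}
\tilde r[j,\tilde h]>A[j,\tilde h]-x[j,\tilde h]\quad\text{for some }j>\ell,
\end{equation}
leave her waiting and go to the switch. Otherwise serve her with $Q$.

\medskip
\textbf{Switch.} Let $h$ be the largest $j\ge0$ with $q_j=Q_j$, and set $\kappa\leftarrow\max\{h,1\}$. While $q_j>R(\kappa)_j$ for some $j$, replace $\kappa$ by the smallest such $j$.

\medskip
\textbf{Phase 2.} Serve the waiting customer, and all later ones, with $R(\kappa)$.
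\end{algorithm}

\begin{theorem}[\citealp{bkk}]\label{thm:main}
For every advice $A$ and every $\gamma\in[0,c(F)]$, we have $\beta(A,\gamma)=\beta^*$. Moreover, Algorithm~\ref{alg} is $\gamma$-competitive and is $\beta(A,\gamma)$-consistent on $A$.
\end{theorem}

The complete proof is in Appendix~\ref{app:main}, and we outline it here. Consistency is easy, since correct advice never triggers \eqref{eq:trigger}. For competitiveness, let $\Alg(I)$ be the algorithm's revenue. We find a hard instance $J$, with plan $b$, such that
\begin{equation}\label{eq:star}
\Alg(I)\ge f\cdot b
\qquad\text{and}\qquad
\Opt(I)-\Alg(I)\le\Opt(J)-f\cdot b .
\end{equation}
By \eqref{eq:levels}, it is enough to check two things at each level. The algorithm must accept at least as much as the plan. It must also reject no more than the plan, unless $J$ has enough customers at that level to fill the plane.

Throughout Phase~1 both conditions hold for $J(h,0)$, where $h$ is the highest index at which $Q$ is full. Afterwards, let $i$ be the highest index at which the current fallback $R(k)$ is ever found to bind, either in the loop or in Phase~2. We take $J=J(k,i)$. At levels up to $i$, this instance fills the plane, and the binding level supplies the acceptances. At levels above $i$, it cannot be told apart from $J(h,0)$, and nothing has been rejected there since Phase~1.

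\section{Robustness}\label{sec:robust}

Comparison \eqref{eq:star} has two quick consequences, which are proved in Appendix~\ref{app:robust} and are not needed for Theorem~\ref{thm:main}. The first includes the requirement that regret never exceed $\rho$, which is the case $G(z)=z-\rho$.

\begin{corollary}\label{cor:G}
Let $G:[0,\infty)\to\mathbb R$ be nondecreasing and $1$-Lipschitz with $G(0)\le0$. Replace the right side of \eqref{lp:comp} by $G(\Opt(J(k,i)))$. The new LP is feasible if and only if some online algorithm with advice $A$ earns at least $G(\Opt(I))$ in expectation on every $I$. In that case Algorithm~\ref{alg}, run with the new LP, is such an algorithm, and it has the highest consistency on $A$ among them.
\end{corollary}

The second concerns a trigger that tolerates small errors in the advice. For a version that also rounds $x$ down, \citet[Theorem~5]{bkk} bound the additive loss by $f_m(\Lambda+m)$. No rounding is needed here.

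\begin{corollary}\label{cor:slack}
Add $\Lambda\ge0$ to the right side of \eqref{eq:trigger}. Then every instance $I$ satisfies $\Alg(I)\ge\gamma\,\Opt(I)-\gamma\Lambda(f_m-f_\ell)$.
\end{corollary}

\section{Conclusion and Future Work}

The hard instances of \citet{bkk} suffice because every run of their algorithm is at least as good, in both revenue and regret, as the plan for one of them. Our proof of this uses the fact that there is one resource, so that the optimum splits into fare levels. It would be interesting to know whether the same comparison extends to advice that is revised over time, or to set-valued advice with many fare classes.

\appendix

\section{Missing Proofs of Section~\ref{sec:pareto}}\label{app:main}

Say that protection levels $L$ \emph{bind at $i$} if $q_i\ge L_i$ and $q_j\le L_j$ for all $j<i$. We use two facts about them.

\begin{lemma}\label{lem:bind}
\textup{(a)} If $L$ binds at $i$ at some moment, then from that moment on $a[j,i]\ge L_i-L_{j-1}$ for all $1\le j\le i$.
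\textup{(b)} If a customer of class $p$ is served with $L$ and is not fully accepted, then afterwards $L$ binds at some $i\ge p$.
\end{lemma}

\begin{proof}
For (a), $a[j,i]=q_i-q_{j-1}$, and $a$ never decreases. For (b), take an index attaining the inner minimum in \eqref{eq:serve}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm is well defined. By \eqref{lp:cap} and \eqref{lp:box}, $Q$ and all $R(k)$ are protection levels. At the switch we have $q_j\le Q_j\le R(\kappa)_j$ for all $j\le\kappa$, so each iteration of the loop increases $\kappa$. The loop therefore stops, with $q\le R(\kappa)$, and capacity is respected in both phases.

During Phase~1, let $h$ denote the largest $j\ge0$ with $q_j=Q_j$. It never decreases. After Phase~1 ends, by a switch or by the end of the instance, $h$ keeps its last value.

\begin{lemma}\label{lem:one}
Throughout Phase~1:
\begin{enumerate}
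\item[\textup{(a)}] $a[j,h]\ge x[j,h]$ for all $j\in[m]$;
\item[\textup{(b)}] $\bar r_j=0$ for all $j>h$;
\item[\textup{(c)}] $\bar r_j\le N[j,h]-x[j,h]$ for all $j>\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the corresponding parts of Lemma~\ref{lem:bind}. The right side of (c) is nonnegative and never decreases, because $x\le N$. The left side starts at zero and grows only at a rejection. At such a step $\tilde h$ is the new value of $h$, by Lemma~\ref{lem:bind}(b). So $\bar r_j=\tilde r[j,\tilde h]$ by (b), and the failure of \eqref{eq:trigger} is exactly (c).
\end{proof}

This is enough for consistency.

\begin{lemma}\label{lem:cons}
If $I\in S(A)$, then $\Alg(I)\ge\beta^*\Opt(A)$.
\end{lemma}

\begin{proof}
Suppose \eqref{eq:trigger} held for some $j>\ell$. Lemma~\ref{lem:bind}(a) gives $\tilde a[j,\tilde h]\ge x[j,\tilde h]$. Adding the two inequalities shows that more than $A[j,\tilde h]$ customers of classes $j,\dots,\tilde h$ have arrived, contrary to $I\in S(A)$. So the run never leaves Phase~1.

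At the end, $h\ge\ell$. Otherwise, by Lemma~\ref{lem:one}(b), all customers of class $\ell$ or higher were accepted. There are at least $n$ of them, so $q_m\ge n\ge Q_m$ and $h=m$, a contradiction. Hence $a_g=A_g\ge x_g$ for every $g>h$. Together with Lemma~\ref{lem:one}(a), this gives $\bar a\ge\bar x$. By \eqref{eq:levels} and \eqref{lp:cons}, $f\cdot a\ge f\cdot x\ge\beta^*\Opt(A)$.
\end{proof}

We turn to competitiveness. With $b=b(k,i)$ and $M=M(k,i)$, say that the run \emph{covers $(k,i)$ at level $j$} if
\begin{equation}\label{eq:cover}
\bar a_j\ge\bar b_j
\qquad\text{and}\qquad
\big(\ \bar M_j\ge n\quad\text{or}\quad \bar r_j\le\bar M_j-\bar b_j\ \big).
\end{equation}
At the end of Phase~1, the run covers $(h,0)$ at every level. Indeed, for this pair $\bar b_j=x[j,h]$ and $\bar M_j=N[j,h]$. Lemma~\ref{lem:one} gives \eqref{eq:cover} unless $j\le\min\{h,\ell\}$, and for those $j$ it gives the first half while $\bar M_j\ge N_j=n$.

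\begin{lemma}\label{lem:cover}
At the end of every run, some pair $(k,i)$ is covered at every level.
\end{lemma}

\begin{proof}
Call $(k,i)\in[m]^2$ a \emph{hit} if, at some moment during the switch or Phase~2, $\kappa=k$ and $R(k)$ binds at $i$. Each iteration of the loop moves $\kappa$ from $k$ to $i$ for some hit $(k,i)$. By Lemma~\ref{lem:bind}(b), each rejection of class $p$ in Phase~2 produces a hit with $i\ge p$.

Choose a hit $(k,i)$ with $i$ as large as possible. If there is no hit, take $(k,i)=(h,0)$. Then Phase~2 rejects nothing above class $i$. We also have
\begin{equation}\label{eq:kh}
k=h\qquad\text{or}\qquad h\le k\le i .
\end{equation}
To see this for a hit, note that $k\ge h$ because $\kappa$ only increases. If $k>i$, then by the maximality of $i$ no iteration moved $\kappa$ to $k$. So $k$ is the initial value $\max\{h,1\}$, and $k>i\ge1$ forces $k=h$.

\emph{Levels $j>i$.} By \eqref{eq:kh}, $\bar b_j=x[j,k]=x[j,h]$ and $\bar M_j=N[j,k]=N[j,h]$. These are the values for the pair $(h,0)$, so \eqref{eq:cover} held at the end of Phase~1. Since then $\bar a_j$ has not decreased and $\bar r_j$ has not changed.

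\emph{Levels $j\le i$.} Here $\bar M_j\ge M_i\ge n$. Since $R(k)_g=b[1,g]$ for $g\le i$, and $(k,i)$ is a hit, Lemma~\ref{lem:bind}(a) gives $a[j,i]\ge b[j,i]$. Add $\bar a_{i+1}\ge\bar b_{i+1}$, which was just proved (both sides are zero if $i=m$), to get $\bar a_j\ge\bar b_j$.
\end{proof}

It remains to add up the levels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on any instance $I$, whose class counts are then $K=a+r$. Take $(k,i)$ from Lemma~\ref{lem:cover} and put $J=J(k,i)$. At every level,
\begin{equation}\label{eq:regret}
\bar a_j\ge\bar b_j
\qquad\text{and}\qquad
\min\{n,\bar K_j\}-\bar a_j\le\min\{n,\bar M_j\}-\bar b_j .
\end{equation}
Indeed, the left side of the second inequality is at most $n-\bar a_j$, which suffices if $\bar M_j\ge n$. It is also at most $\bar r_j$, which suffices otherwise. Multiplying by $\Delta_j$ and summing gives \eqref{eq:star}, by \eqref{eq:levels}. Since $0\le\gamma\le1$,
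\begin{align*}
\Alg(I)-\gamma\,\Opt(I)
&=(1-\gamma)\Alg(I)-\gamma\big(\Opt(I)-\Alg(I)\big)\\
&\ge(1-\gamma)\,f\cdot b-\gamma\big(\Opt(J)-f\cdot b\big)
=f\cdot b-\gamma\,\Opt(J)\ge0,
\end{align*}
where the last step is \eqref{lp:comp}. As $A$ and $I$ were arbitrary, the algorithm is $\gamma$-competitive. It is $\beta^*$-consistent on $A$ by Lemma~\ref{lem:cons}, so $\beta(A,\gamma)\ge\beta^*$. Theorem~\ref{thm:upper} gives equality.
\end{proof}

\begin{remark}\label{rem:bq}
For completeness, we check that a $c(F)$-competitive algorithm exists. Following \citet{ball}, serve every customer with $L_j=c(F)\,n\sum_{g\le j}\Delta_g/f_g$. Let $i\ge0$ be the largest index at which $L$ binds at the end. By Lemma~\ref{lem:bind}(a) and \eqref{eq:levels}, the classes up to $i$ earn at least $\sum_{g\le i}f_g(L_g-L_{g-1})=c(F)\,nf_i$. They contribute at most $nf_i$ to the optimum. All higher classes are fully accepted, by Lemma~\ref{lem:bind}(b).
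\end{remark}

\section{Missing Proofs of Section~\ref{sec:robust}}\label{app:robust}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
The argument for Theorem~\ref{thm:upper} applies unchanged. So do Lemma~\ref{lem:cons} and the proof of \eqref{eq:star}, which never use \eqref{lp:comp}. Put $\epsilon=\Alg(I)-f\cdot b$. Then \eqref{eq:star} says that $\epsilon\ge0$ and $\Opt(I)\le\Opt(J)+\epsilon$. Hence
\[
G(\Opt(I))\le G(\Opt(J))+\epsilon\le f\cdot b+\epsilon=\Alg(I).
\]
The second inequality is the new LP constraint, or $G(0)\le0$ when $J$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slack}]
The right side of Lemma~\ref{lem:one}(c) grows by $\Lambda$. Therefore the bound on $\bar r_j$ in \eqref{eq:cover}, and the second bound in \eqref{eq:regret}, grow by $\Lambda$ at the levels $j>\ell$, and nothing else changes. The regret bound in \eqref{eq:star} grows by $\Lambda\sum_{j>\ell}\Delta_j=\Lambda(f_m-f_\ell)$. The last display in the proof of Theorem~\ref{thm:main} multiplies this by $\gamma$.
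\end{proof}

\end{document}
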